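\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\crc}{{\mathbb T}}
\newcommand{\intom}{\int_{\mathbb T}}
\newcommand{\intq}{\iint_Q}
\newcommand{\mob}{{\mathbf m}}
\newcommand{\nrg}{{\mathcal E}}
\newcommand{\kinet}{{\mathcal K}}
\newcommand{\wed}{{\mathcal W}}
\newcommand{\dens}{{\mathcal P}}
\newcommand{\curves}{{\mathfrak C}}

\title[WED for fourth order equations by convexity]{Weighted energy dissipation for fourth order degenerate parabolic equations: a short proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
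  Matthes and Pazukhina have recently shown that minimizers of Weighted Energy Dissipation (WED) functionals
  solve elliptic-in-time regularizations of the thin film and the degenerate Cahn-Hilliard equation on the circle,
  and that they converge to weak solutions.
  We give a short proof of these results.
  A single comparison, with a convex combination of the minimizer and its resolvent,
  yields the regularity estimates for both equations.
  In the Cahn-Hilliard case, these estimates make the minimizer continuous.
  Its Euler-Lagrange equation then follows from ordinary variations on the open set where the constraint is inactive,
  and no auxiliary evolution problem has to be solved.
  The condition that couples the two regularization parameters is relaxed from $\eps=o(\mu^3)$ to $\eps=o(\mu)$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
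%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The PDE}
This note is about a global-in-time variational approximation of the equation
\begin{align}
  \label{eq:pde}
  \partial_t\rho+\partial_x\big(\mob(\rho)\,\partial_{xxx}\rho\big)=0
  \quad\text{on $Q:=(0,\infty)\times\crc$, where $\crc=\R/\Z$}.
\end{align}
The unknown $\rho$ is confined to an interval $I$, and there are two cases:
\begin{itemize}
\item \emph{Thin film:} $I=[0,\infty)$ and $\mob(r)=r$.
\item \emph{Cahn-Hilliard:} $I=[0,1]$ and $\mob\in C^1(I)$, with $\mob(0)=\mob(1)=0$ and $\mob''\le-1$ in the sense of distributions.
\end{itemize}
The second case includes every Lipschitz mobility that vanishes at the endpoints and has $\mob''\le-1$ pointwise,
since the derivative of such a function is continuous, monotone and bounded on $(0,1)$.
We fix an initial datum $\rho_0\in H^1(\crc)$ with values in $I$, whose mean value lies in the interior of $I$.

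Weak solutions to \eqref{eq:pde} were constructed by regularization of the mobility in \cite{BF,EG}.
The equation is also a gradient flow in a transport metric of the type introduced in \cite{DNS};
see \cite{GO,LMS} for the corresponding time-discrete schemes.

\subsection{WED regularization}
The method of \emph{Weighted Energy Dissipation} approximates a gradient flow by minimizers of a functional on entire trajectories.
It goes back to \cite{Ilmanen}, and has been developed for Hilbert spaces in \cite{MS} and for metric spaces in \cite{RSSS}.
Its application to \eqref{eq:pde} is due to Matthes and Pazukhina \cite{MP}, whose setting we now recall.

Put $M:=\mob+\mu$, where $\mu=0$ in the thin film case, and $\mu>0$ is a parameter in the Cahn-Hilliard case.
The kinetic and the potential energy are
\begin{align*}
  \kinet(\rho,w)=\intom\frac{w^2}{2M(\rho)}\dd x,
  \qquad
  \nrg(\rho)=\frac12\intom(\partial_x\rho)^2\dd x,
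\end{align*}
with $0/0=0$, with $a/0=+\infty$ for $a>0$, and with $\nrg=+\infty$ outside of $H^1(\crc)$.
Let $\dens$ be the set of functions in $L^1(\crc)$ that have values in $I$ and the same integral as $\rho_0$.
The class $\curves$ of admissible curves consists of the pairs $(\rho,w)$ such that
$\rho:[0,\infty)\to\dens$ is weakly continuous with $\rho(0)=\rho_0$,
$w\in L^1_\loc([0,\infty);L^1(\crc))$, and
\begin{align}
  \label{eq:cont}
  \partial_t\rho+\partial_xw=0\quad\text{in the sense of distributions on $Q$}.
\end{align}
Weak continuity refers to test functions in $C(\crc)$; it is the same as continuity in the bounded Lipschitz distance.
For $\eps>0$, the WED functional is
\begin{align*}
  \wed^\eps(\rho,w)=\int_0^\infty\frac{e^{-t/\eps}}{\eps}\Big[\eps\kinet\big(\rho(t),w(t)\big)+\nrg\big(\rho(t)\big)\Big]\dd t.
\end{align*}
In the Cahn-Hilliard case, this is the functional called $\widehat\wed^\eps$ in \cite{MP}.

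\subsection{Motivation and relation to earlier work}
The hardest step in \cite{MP} is the Euler-Lagrange equation in the Cahn-Hilliard case, because variations must respect the constraint $0\le\rho\le1$.
There, the minimizer is perturbed along an auxiliary nonlinear parabolic system with artificial viscosity.
That system is solved by semigroup theory, its solution is differentiated with respect to the parameter $t$,
the a priori estimates are derived again along it, and two limits are taken.
We know of no other proof. Ours rests on two observations.

The first is that the regularity estimate already implies continuity of the minimizer on $Q$.
Hence $\{0<\rho<1\}$ is open, and variations supported in this set are unconstrained.
The test function $\mob(\rho)\xi$ that is needed vanishes outside of this set, and is reached by truncation.
This replaces the auxiliary system and everything that is built on it.

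The second is that $\wed^\eps$ is convex.
Existence of minimizers then needs no strong compactness.
Moreover, the regularity estimate follows for both equations from one competitor and the tangent inequality,
without differentiation along a flow.

Several ingredients are borrowed.
From \cite{MP}, we take the idea of smoothing in space with an exponentially weighted amplitude and a compensating flux,
the use of an inequality of Lions-Villani type \cite{LV} to control that flux,
and the inner variation in the thin film case, which in turn follows \cite{JKO}.
The smoothing argument is a one-step form of the flow interchange technique \cite{MMS}; see \cite{LS} for its use on trajectories.
Exponentially weighted convex combinations appear as WED competitors in \cite{BDM}.
Our bound on the kinetic energy is a simple instance of the dynamic programming argument in \cite{RSSS}.
Working on the positivity set of a continuous solution is familiar from \cite{BF}.
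No result of these papers is used without proof:
beyond textbook analysis, we rely only on the two classical embeddings in Appendix \ref{app:embed}.

\subsection{Main results}
The following four statements contain Theorems 1--4 of \cite{MP}, with the same numbering.
The first two concern the thin film equation.
\begin{theorem}
  \label{thm:tfpde}
  In the thin film case, $\wed^\eps$ has a minimizer in $\curves$ for each $\eps>0$.
  Every minimizer $(\rho,w)$ satisfies
  \[ \rho\in L^2_\loc\big((0,\infty);H^2(\crc)\big)\cap W^{2,1}_\loc\big((0,\infty);W^{2,\infty}(\crc)^*\big),
    \qquad \frac{w^2}{\rho}\in L^1(Q), \]
  and, in the sense of distributions on $Q$,
  \begin{align}
    \label{eq:tfeps}
    \eps\left[-\partial_{tt}\rho+\partial_{xx}\left(\frac{w^2}{\rho}\right)\right]+\partial_t\rho
    =-\partial_{xx}\left(\rho\,\partial_{xx}\rho-\frac12(\partial_x\rho)^2\right).
  \end{align}
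\end{theorem}
\begin{theorem}
  \label{thm:tflimit}
  In the thin film case, let $(\rho^\eps,w^\eps)$ be minimizers for a sequence $\eps\searrow0$.
  Then there is a weakly continuous curve $\rho^*:[0,\infty)\to\dens$ with $\rho^*(0)=\rho_0$ such that, along a subsequence,
  \begin{align}
    \label{eq:conv}
    \rho^\eps\to\rho^*\quad\text{strongly in $L^2_\loc\big((0,\infty);H^1(\crc)\big)$ and weakly in $L^2_\loc\big((0,\infty);H^2(\crc)\big)$}.
  \end{align}
  For all $\Phi\in C^\infty_c(Q)$,
  \begin{align}
    \label{eq:tfweak}
    \intq\left(\rho^*\,\partial_t\Phi+\frac32(\partial_x\rho^*)^2\,\partial_{xx}\Phi+\rho^*\,\partial_x\rho^*\,\partial_{xxx}\Phi\right)\dd x\dd t=0.
  \end{align}
\end{theorem}
In the Cahn-Hilliard case, we write $v:=w/(\mob(\rho)+\mu)$ for the velocity.
\begin{theorem}
  \label{thm:chpde}
  In the Cahn-Hilliard case, $\wed^\eps$ has a minimizer in $\curves$ for all $\eps,\mu>0$.
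  Every minimizer $(\rho,w)$ satisfies
  \[ \rho\in L^2_\loc\big((0,\infty);H^2(\crc)\big),\qquad \partial_t\rho,\,w\in L^2_\loc(Q), \]
  and, for all $\xi\in C^\infty_c(Q)$,
  \begin{equation}
    \label{eq:cheps}
    \begin{split}
      0={}&\intq\Big\{\partial_{xx}\rho\,\partial_x\big(\mob(\rho)\xi\big)+\mob(\rho)\,v\,\xi\Big\}\dd x\dd t\\
      &+\eps\intq\Big\{v\,\partial_t\big(\mob(\rho)\xi\big)+\frac{\mob'(\rho)}2\,v^2\,\partial_x\big(\mob(\rho)\xi\big)\Big\}\dd x\dd t.
    \end{split}
  \end{equation}
\end{theorem}
\begin{theorem}
  \label{thm:chlimit}
  In the Cahn-Hilliard case, let $(\rho^\eps,w^\eps)$ be minimizers for a sequence $\eps\searrow0$,
  with $\mu=\mu(\eps)\to0$ and $\eps/\mu\to0$.
  Then \eqref{eq:conv} holds along a subsequence, for a weakly continuous curve $\rho^*:[0,\infty)\to\dens$ with $\rho^*(0)=\rho_0$.
  For all $\Phi\in C^\infty_c(Q)$,
  \begin{align}
    \label{eq:chweak}
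    \intq\Big(-\rho^*\,\partial_t\Phi+\partial_{xx}\rho^*\,\partial_x\big(\mob(\rho^*)\,\partial_x\Phi\big)\Big)\dd x\dd t=0.
  \end{align}
\end{theorem}
The last two theorems are slightly stronger than their counterparts in \cite{MP},
where Theorem \ref{thm:chpde} is obtained for $t>2\eps$, and Theorem \ref{thm:chlimit} requires $\eps/\mu^3\to0$.

\subsection{Plan of the paper}
Section \ref{sct:wed} contains what is common to both cases: existence, estimates and compactness.
The Euler-Lagrange equation and its limit are derived in Section \ref{sct:tf} for thin films,
and in Section \ref{sct:ch} for the Cahn-Hilliard equation.

\subsection{Notation}
From now on, subscripts $t$ and $x$ denote partial derivatives.
We write $L^p$, $H^k$ for the spaces on $\crc$, and $\|\cdot\|$ for the norm of $L^2(\crc)$.
The letter $J$ stands for a compact interval in $(0,\infty)$.
Constants $C$ may depend on $\mob$, $\rho_0$, $J$, a given test function, and on \emph{upper} bounds for $\eps$ and $\mu$.
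Finally, $\lambda=0$ in the thin film case and $\lambda=1$ in the Cahn-Hilliard case, so that always $M''\le-\lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The WED method for concave mobilities}
\label{sct:wed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Existence of minimizers}
Since $M$ is concave and continuous, the formula
\begin{align}
  \label{eq:sup}
  \frac{w^2}{2M(r)}=\sup_{q\in\R}\Big(qw-\frac12q^2M(r)\Big)
\end{align}
shows that the kinetic integrand is convex and lower semi-continuous on $I\times\R$.

We minimize first over the class $\curves'\supseteq\curves$ of all pairs $\rho,w\in L^1_\loc([0,\infty);L^1)$ such that,
for almost every $t$, we have $\rho(t)\in\dens$ and
\begin{align}
  \label{eq:int}
  \rho(t)=\rho_0-\partial_x\int_0^tw(s)\dd s.
\end{align}
This is just \eqref{eq:cont} together with the initial condition.
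Since $L^1\subset H^{-1}$, formula \eqref{eq:int} defines a representative $\rho\in C([0,\infty);H^{-2})$, which we always use.
Until Corollary \ref{cor:same} shows that it makes no difference, ``minimizer'' means minimizer in $\curves'$.
\begin{proposition}
  \label{prp:exist}
  The functional $\wed^\eps$ has a minimizer.
\end{proposition}
\begin{proof}
  The pair $(\rho_0,0)$ has the finite value $\nrg(\rho_0)$.
  Let $\nu$ be the probability measure $\eps^{-1}e^{-t/\eps}\dd t$.
  On a sublevel set of $\wed^\eps$, Poincar\'e's inequality bounds $\rho$ in $L^2(\nu;H^1)$.
  Hence $\sqrt{M(\rho)}$ is bounded in $L^4(\nu\otimes\mathrm dx)$.
  As $w/\sqrt{M(\rho)}$ is bounded in $L^2(\nu\otimes\mathrm dx)$, the product $w$ is bounded in $L^{4/3}(\nu\otimes\mathrm dx)$.
  Thus the sublevel sets are bounded in the reflexive space $L^2(\nu;H^1)\times L^{4/3}(\nu\otimes\mathrm dx)$.
  They are convex, and closed by Fatou's lemma, so they are weakly compact.
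  The non-empty ones therefore have a common point.
\end{proof}

\subsection{General a priori estimate}
\begin{proposition}
  \label{prp:kinet}
  Every minimizer satisfies
  \begin{align}
    \label{eq:kinet}
    \int_0^\infty\kinet(\rho,w)\dd t\le\nrg(\rho_0).
  \end{align}
  In particular, the norm of $w$ in $L^2((0,\infty);L^1)$ is at most $C$.
\end{proposition}
\begin{proof}
  Consider the remaining cost at time $t$,
  \[ V(t):=\int_t^\infty\frac{e^{(t-s)/\eps}}\eps\big[\eps\kinet(\rho(s),w(s))+\nrg(\rho(s))\big]\dd s\ge0. \]
  Comparison with the curve that follows the minimizer up to time $t$ and then rests
  gives $V(t)\le\nrg(\rho(t))$ for $t=0$ and for almost every $t>0$.
  Therefore $\eps V'=V-\eps\kinet-\nrg\le-\eps\kinet$ almost everywhere, and integration yields \eqref{eq:kinet}.
  The last claim follows from $\|w\|_{L^1}^2\le2\kinet(\rho,w)\intom M(\rho)\dd x\le C\kinet(\rho,w)$.
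\end{proof}

\subsection{Regularity estimate}
\begin{proposition}
  \label{prp:reg}
  Every minimizer satisfies, for each $J$,
  \begin{align}
    \label{eq:H2}
    \int_J\|\rho_{xx}\|^2\dd t\le C.
  \end{align}
  In the Cahn-Hilliard case, in addition,
  \begin{align}
    \label{eq:wx}
    \eps\int_J\big(\|w_x\|^2+\|v\rho_x\|^2\big)\dd t\le C.
  \end{align}
\end{proposition}
The proof uses the resolvent $R_h=(1-h\partial_{xx})^{-1}$ for $h>0$.
It acts by convolution with the strictly positive probability density proportional to $\cosh\big((x-\frac12)/\sqrt h\big)$ on $[0,1]$.
So for $\rho\in\dens$, all values of $R_h\rho$ lie in the interior of $I$.
\begin{lemma}
  \label{lem:resolvent}
  Let $\rho\in\dens$ and $w\in L^1$ be such that $\nrg(\rho)$ and $\kinet(\rho,w)$ are finite.
  Put $u=R_h\rho$, $z=R_hw$ and $q=z/M(u)$. Then
  \begin{align}
    \label{eq:gainE}
    \nrg(\rho)&\ge\nrg(u)+h\|u_{xx}\|^2,\\
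    \label{eq:gainK}
    \kinet(\rho,w)&\ge\kinet(u,z)+h\intom\Big(M(u)q_x^2+\frac\lambda2q^2u_x^2\Big)\dd x,\\
    \label{eq:fisher}
    F(u)&:=\intom\frac{u_x^2}{M(u)}\dd x\le12\|u_{xx}\|.
  \end{align}
\end{lemma}
\begin{proof}
  Since $\rho\in H^1$ is bounded, we have $w\in L^2$. Thus $u\in H^3$, $z\in H^2$ and $q\in C^1$, and
  \[ \rho=u-hu_{xx},\qquad w=z-hz_{xx}. \]
  Inequality \eqref{eq:gainE} is the tangent inequality $\nrg(\rho)\ge\nrg(u)+\intom u_x(\rho-u)_x\dd x$.
  Next, by \eqref{eq:sup} and the concavity of $M$,
  \[ \frac{w^2}{2M(\rho)}\ge qw-\frac12q^2M(\rho)\ge q\,(z-hz_{xx})-\frac12q^2\big(M(u)-hM'(u)u_{xx}\big). \]
  Integrate, and use $z_x=M(u)q_x+M'(u)qu_x$:
  \begin{align*}
    \frac{\kinet(\rho,w)-\kinet(u,z)}h
    \ge\intom\Big(q_xz_x+\frac12q^2M'(u)u_{xx}\Big)\dd x
    =\intom\Big(M(u)q_x^2+\frac12M'(u)\,(q^2u_x)_x\Big)\dd x.
  \end{align*}
  This gives \eqref{eq:gainK}, because $\intom M'(u)(q^2u_x)_x\dd x\ge\lambda\intom q^2u_x^2\dd x$.
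  For smooth $M$, the latter is an integration by parts.
  In general, mollify $M$ near the range of $u$, which preserves $M''\le-\lambda$.

  Finally, \eqref{eq:fisher} follows from Lemma \ref{lem:LV} in Appendix \ref{app:LV}.
  In the thin film case, apply it to $u$.
  In the Cahn-Hilliard case, apply it to $u$ and to $1-u$,
  and note that $\mob(r)\ge\frac12r(1-r)$, whence $1/M(u)\le2/u+2/(1-u)$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prp:reg}]
  Choose $T>0$ and $\eta\in C^\infty_c((0,T))$ with $0\le\eta\le1$ and $\eta=1$ on $J$, and put
  \[ \theta=e^{(t-T)/\eps}\eta^2\in[0,1],\qquad b=\eta+2\eps\eta'. \]
  With $u,z,q$ defined at almost every time as in Lemma \ref{lem:resolvent}, our competitor is
  \[ \tilde\rho=(1-\theta)\rho+\theta u,\qquad\tilde w=(1-\theta)w+\theta z-h\theta'u_x. \]
  It belongs to $\curves'$, since $\tilde\rho_t+\tilde w_x=\theta'(u-\rho-hu_{xx})=0$.
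  At times where $\eta=0$, it equals $(\rho,w)$.
  At all other times, $\theta'/\theta=b/(\eps\eta)$, so it is the convex combination, with weights $1-\theta$ and $\theta$,
  of $(\rho,w)$ and $\big(u,z-\frac{hb}{\eps\eta}u_x\big)$.
  As $e^{-t/\eps}\theta$ is a constant multiple of $\eta^2$, minimality and convexity imply
  \begin{align*}
    \int_0^T\eta^2\big[\eps\kinet(\rho,w)+\nrg(\rho)\big]\dd t
    \le\int_{\{\eta>0\}}\eta^2\Big[\eps\kinet\Big(u,z-\frac{hb}{\eps\eta}u_x\Big)+\nrg(u)\Big]\dd t.
  \end{align*}
  Expand the square on the right, insert \eqref{eq:gainE} and \eqref{eq:gainK} on the left, and divide by $h$. With
  \[ D_h:=\|u_{xx}\|^2+\eps\intom\Big(M(u)q_x^2+\frac\lambda2q^2u_x^2\Big)\dd x, \]
  the result is
  \begin{align}
    \label{eq:key}
    \int_0^T\eta^2D_h\dd t\le\int_0^T\Big(-b\eta\intom qu_x\dd x+\frac{b^2}{2\eps}\,hF(u)\Big)\dd t.
  \end{align}
  By \eqref{eq:fisher}, we have $hF(u)\le12\|u-\rho\|$, which tends to zero in $L^1((0,T))$ as $h\searrow0$.
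  By Young's inequality, \eqref{eq:gainK} and \eqref{eq:fisher},
  \[ \Big|b\eta\intom qu_x\dd x\Big|\le b^2\kinet(u,z)+\frac{\eta^2}2F(u)\le b^2\kinet(\rho,w)+\frac{\eta^2}2\|u_{xx}\|^2+18. \]
  The term with $\|u_{xx}\|^2\le4h^{-2}\|\rho\|^2$ has a finite integral and can be absorbed on the left of \eqref{eq:key}.
  In view of \eqref{eq:kinet}, we arrive at
  \begin{align}
    \label{eq:Dh}
    \limsup_{h\searrow0}\int_JD_h\dd t\le2\|b\|_\infty^2\,\nrg(\rho_0)+36T\le C.
  \end{align}
  Since $u\to\rho$ in $L^2(J;H^1)$, weak lower semi-continuity of the $L^2$-norm gives \eqref{eq:H2}.

  In the Cahn-Hilliard case, the identity $z_x=M(u)q_x+M'(u)qu_x$ shows that $\eps\big(\|z_x\|^2+\|qu_x\|^2\big)\le CD_h$.
  Moreover, $M$ is bounded above and away from zero, so $w\in L^2(Q)$, and $z\to w$, $q\to v$ in $L^2(J\times\crc)$.
  Hence $z_x\to w_x$ and $qu_x\to v\rho_x$ as distributions, and \eqref{eq:wx} follows from \eqref{eq:Dh} in the same way.
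\end{proof}

\subsection{Compactness}
By \eqref{eq:cont}, \eqref{eq:H2} and Proposition \ref{prp:kinet},
\begin{align}
  \label{eq:bound}
  \text{minimizers $\rho$ have norm at most $C$ in $L^2(J;H^2)\cap H^1(J;H^{-2})$}.
\end{align}
\begin{corollary}
  \label{cor:same}
  The minimizers of $\wed^\eps$ in $\curves'$ are exactly its minimizers in $\curves$.
\end{corollary}
\begin{proof}
  Let $(\rho,w)$ be a minimizer in $\curves'$.
  By \eqref{eq:bound} and Theorem \ref{thm:embed}(a), we have $\rho\in C((0,\infty);L^2)$, so $\rho(t)\in\dens$ for \emph{every} $t\ge0$.
  Since $\dens$ is bounded in $L^1$, continuity in $H^{-2}$ implies weak continuity.
  Thus $(\rho,w)\in\curves$, and by Proposition \ref{prp:exist}, the infima over the two classes agree.
\end{proof}
\begin{corollary}
  \label{cor:compact}
  Let $(\rho^\eps,w^\eps)$ be minimizers for a sequence $\eps\searrow0$, with $\mu$ bounded.
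  Then \eqref{eq:conv} holds along a subsequence, for a weakly continuous curve $\rho^*:[0,\infty)\to\dens$ with $\rho^*(0)=\rho_0$.
\end{corollary}
\begin{proof}
  By Proposition \ref{prp:kinet}, a subsequence of $w^\eps$ has a weak limit $w^*$ in $L^2((0,\infty);H^{-1})$.
  Define $\rho^*\in C([0,\infty);H^{-2})$ by \eqref{eq:int} with $w^*$ in place of $w$.
  Then $\rho^\eps(t)\rightharpoonup\rho^*(t)$ in $H^{-2}$ for each $t$.
  Now \eqref{eq:bound} and Theorem \ref{thm:embed}(b) give \eqref{eq:conv}.
  The limit inherits \eqref{eq:bound}, so it is $\dens$-valued and weakly continuous by the preceding proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thin film case --- linear mobility}
\label{sct:tf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Euler-Lagrange equation}
\begin{proof}[Proof of Theorem \ref{thm:tfpde}]
  After Section \ref{sct:wed}, only \eqref{eq:tfeps} and the regularity in time remain to be shown.
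  Let $\xi\in C^\infty_c(Q)$. For small $|s|$, the map $X(t,\cdot):x\mapsto x+s\xi(t,x)$ is a diffeomorphism of $\crc$.
  Define $(\rho^s,w^s)$ by
  \[ \rho^s\circ X=\frac\rho{X_x},\qquad w^s\circ X=w+\frac{X_t}{X_x}\rho, \]
  where the composition acts on the space variable.
  This pair lies in $\curves'$, since for $\phi\in C^\infty_c(Q)$,
  \[ \intq(\rho^s\phi_t+w^s\phi_x)\dd x\dd t=\intq\big(\rho\,(\phi\circ X)_t+w\,(\phi\circ X)_x\big)\dd x\dd t=0. \]
  The same change of variables gives
  \[ \kinet(\rho^s,w^s)=\intom\frac{\big((1+s\xi_x)w+s\xi_t\rho\big)^2}{2\rho}\dd x,
    \qquad
    \nrg(\rho^s)=\intom\frac1{2(1+s\xi_x)}\left[\partial_x\Big(\frac\rho{1+s\xi_x}\Big)\right]^2\dd x. \]
  These integrands and their $s$-derivatives are dominated by a multiple of $w^2/\rho+\rho+\rho^2+\rho_x^2\in L^1_\loc(Q)$.
  With $P:=\rho\rho_{xx}-\frac12\rho_x^2$, the derivatives of $\kinet$ and $\nrg$ at $s=0$ are, respectively,
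  \[ \intom\Big(\frac{w^2}\rho\xi_x+w\xi_t\Big)\dd x
    \qquad\text{and}\qquad
    -\intom\Big(\frac12\rho_x^2\xi_x+\rho_x(\rho\xi_x)_x\Big)\dd x=\intom P\xi_x\dd x. \]
  Now choose $\xi=\eps e^{t/\eps}\Phi_x$ with $\Phi\in C^\infty_c(Q)$. Minimality yields
  \[ \intq\Big\{\Big(\eps\frac{w^2}\rho+P\Big)\Phi_{xx}+w\,(\Phi+\eps\Phi_t)_x\Big\}\dd x\dd t=0, \]
  and by \eqref{eq:cont}, this is the weak form of \eqref{eq:tfeps}:
  \begin{align}
    \label{eq:tfepsweak}
    \intq\Big\{\Big(\eps\frac{w^2}\rho+P\Big)\Phi_{xx}-\rho\,(\Phi_t+\eps\Phi_{tt})\Big\}\dd x\dd t=0.
  \end{align}
  In particular, $\rho_t=-w_x$ and $\eps\rho_{tt}=-w_x+(\eps w^2/\rho+P)_{xx}$,
  where $w$, $w^2/\rho$ and $P$ belong to $L^1(J;L^1)$.
  By mollification in $x$, both identities may be tested with functions in $W^{2,\infty}$.
  Since $\partial_x$ and $\partial_{xx}$ are bounded from $L^1$ to $(W^{2,\infty})^*$,
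  we conclude that $\rho\in W^{2,1}(J;(W^{2,\infty})^*)$.
\end{proof}

\subsection{Limit of vanishing regularization}
\begin{proof}[Proof of Theorem \ref{thm:tflimit}]
  Take the subsequence from Corollary \ref{cor:compact}.
  By \eqref{eq:kinet} and conservation of mass, the terms with a factor $\eps$ in \eqref{eq:tfepsweak} are $O(\eps)$.
  The others converge by \eqref{eq:conv}.
  Writing $P=(\rho\rho_x)_x-\frac32\rho_x^2$ in the limit and integrating by parts, we obtain \eqref{eq:tfweak}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cahn-Hilliard case --- nonlinear mobility}
\label{sct:ch}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Euler-Lagrange equation}
\begin{proof}[Proof of Theorem \ref{thm:chpde}]
  By Section \ref{sct:wed}, minimizers exist and satisfy $\rho\in L^2(J;H^2)$, $w\in L^2(J;H^1)$,
  and $\rho_t=-w_x\in L^2(J;L^2)$ for each $J$.
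  Theorem \ref{thm:embed}(a) then gives $\rho\in C(J;H^1)$.
  So $\rho$ is continuous on $Q$, and
  \[ \Omega:=\{(t,x)\in Q\,|\,0<\rho(t,x)<1\} \]
  is open. Equation \eqref{eq:cheps} states that $L(\mob(\rho)\xi)=0$, where
  \[ L(\zeta):=\intq\big\{A\,\zeta_x+v\,(\zeta+\eps\zeta_t)\big\}\dd x\dd t,
    \qquad A:=\rho_{xx}+\frac\eps2\mob'(\rho)v^2. \]

  \emph{Variations inside $\Omega$.}
  Let $\zeta\in C^\infty_c(\Omega)$ and $\phi=\eps e^{t/\eps}\zeta$.
  On the support of $\zeta$, the function $\rho$ stays away from $0$ and $1$.
  Hence $(\rho+s\phi_x,\,w-s\phi_t)\in\curves'$ for small $s$ of either sign.
  Since $M\ge\mu$, we may differentiate $\wed^\eps$ under the integral at $s=0$, and find
  \[ 0=\intq\frac{e^{-t/\eps}}\eps\Big\{-\eps v\phi_t-\frac\eps2\mob'(\rho)v^2\phi_x+\rho_x\phi_{xx}\Big\}\dd x\dd t=-L(\zeta). \]

  \emph{Truncation.}
  Choose $J$ such that $\xi$ is supported in the interior of $J\times\crc$.
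  We have $v\in L^2(J;L^\infty)$, because $|v|\le|w|/\mu$ and $H^1\subset L^\infty$. Thus $A\in L^1(J;L^2)$.
  Consequently, for functions supported in $J\times\crc$,
  \begin{align}
    \label{eq:Lcont}
    L(\zeta^n)\to L(\zeta)\quad\text{if $\zeta^n\to\zeta$ in $H^1(Q)$ and $\zeta^n_x$ is bounded in $L^\infty(J;L^2)$};
  \end{align}
  indeed, $\zeta^n_x$ then converges weakly-$*$ in $L^\infty(J;L^2)$.
  For $\delta>0$, consider
  \[ \zeta^\delta:=\big(\mob(\rho)-\delta\big)_+\,\xi. \]
  This function lies in $H^1(Q)$ and has compact support in $\Omega$.
  Since $\rho\in C(J;H^1)$, its $x$-derivative is bounded in $L^\infty(J;L^2)$, uniformly in $\delta$.
  Applying \eqref{eq:Lcont} to the mollifications of $\zeta^\delta$, which lie in $C^\infty_c(\Omega)$, we get $L(\zeta^\delta)=0$.
  Finally, $\zeta^\delta\to\mob(\rho)\xi$ in $H^1(Q)$ as $\delta\searrow0$,
  because the gradient of $\mob(\rho)\in H^1_\loc(Q)$ vanishes almost everywhere on $\{\mob(\rho)=0\}$.
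  A second application of \eqref{eq:Lcont} gives $L(\mob(\rho)\xi)=0$.
\end{proof}

\subsection{Limit of vanishing regularization}
\begin{proof}[Proof of Theorem \ref{thm:chlimit}]
  Take the subsequence from Corollary \ref{cor:compact}, and omit the superscript $\eps$.
  We use \eqref{eq:cheps} with $\xi=\Phi_x$, and write $\zeta=\mob(\rho)\Phi_x$.
  Let $\Phi$ be supported in $J\times\crc$, and let $\|\cdot\|_J$ be the norm of $L^2(J\times\crc)$.
  By \eqref{eq:kinet},
  \[ \|w\|_J\le C,\qquad\|v\|_J\le C\mu^{-1/2}. \]
  Since $\mob'$ is bounded and continuous, \eqref{eq:conv} implies that $\zeta_x\to(\mob(\rho^*)\Phi_x)_x$ strongly in $L^2(Q)$.
  Together with the weak convergence of $\rho_{xx}$, this settles the first term of \eqref{eq:cheps}.
  For the second, $\mob(\rho)v=w-\mu v$ and \eqref{eq:cont} give
  \[ \intq\mob(\rho)\,v\,\Phi_x\dd x\dd t=-\intq\rho\,\Phi_t\dd x\dd t+O(\sqrt\mu)\;\to\;-\intq\rho^*\Phi_t\dd x\dd t. \]
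  Lastly, $|\zeta_t|\le C(1+|w_x|)$ and $|v\zeta_x|\le C(|w|+|v\rho_x|)$.
  So by \eqref{eq:wx}, the second line of \eqref{eq:cheps} is bounded in modulus by
  \[ C\eps\,\|v\|_J\big(1+\|w_x\|_J+\|v\rho_x\|_J\big)\le C\sqrt{\eps/\mu}\to0. \]
  This proves \eqref{eq:chweak}.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An integral estimate}
\label{app:LV}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For completeness, we reproduce from \cite[Appendix A]{MP} the following variant of an inequality in \cite{LV}, with its proof.
\begin{lemma}
  \label{lem:LV}
  If $f\in C^2(\crc)$ is positive, then $\intom f_x^2/f\dd x\le3\|f_{xx}\|$.
\end{lemma}
\begin{proof}
  Put $g=f_x^2/f$. Then $(f_x^3/f)_x=3gf_{xx}-g^2$, so $\|g\|^2=3\intom gf_{xx}\dd x\le3\|g\|\,\|f_{xx}\|$.
  Hence $\intom g\dd x\le\|g\|\le3\|f_{xx}\|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
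\section{Two classical embeddings}
\label{app:embed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Part (a) below is a case of \cite[Chapter 1, Theorem 3.1]{LM}.
Part (b) is a case of the Aubin-Lions lemma, see \cite[Corollary 4]{Simon}.
\begin{theorem}
  \label{thm:embed}
  Let $J$ be a compact interval.
  \begin{enumerate}
  \item[(a)] There are continuous embeddings
    \[ L^2(J;H^2)\cap H^1(J;H^{-2})\subset C(J;L^2),\qquad L^2(J;H^2)\cap H^1(J;L^2)\subset C(J;H^1). \]
  \item[(b)] The embedding $L^2(J;H^2)\cap H^1(J;H^{-2})\subset L^2(J;H^1)$ is compact.
  \end{enumerate}
\end{theorem}

\end{document}
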